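\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Tail of an Exponential Integral of a Gaussian Random Field at Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithm of $P(\int_T e^{\sigma f(t)+\mu(t)}dt>b)$ to first order for every Gaussian field $f$ with variance at most one, every mean function $\mu$, every domain $T$ and every level $b$ above the mean. The error is uniform in all four. The answer is a variational problem over Gaussian laws. We also obtain a dimension-free two-sided tail bound and the corresponding formula for the counts of the associated point process. Sums of arbitrarily many, arbitrarily correlated lognormal variables are a special case.
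\end{abstract}

\section{Introduction}

Exponential integrals of Gaussian random fields describe the total intensity of a spatial point process, the aggregate concentration of a pollutant and the value of a portfolio. Their distributions are rarely explicit, so significance levels and risk measures are usually read off from tail approximations. Each available approximation belongs to a particular limit, and a user with one model and one threshold has no way of knowing which limit applies.

To fix ideas, let $f$ be a centered Gaussian field on a measure space $T$, with variance at most one, and let $\mu$ be a deterministic function. We study
\begin{equation}\label{tails}
P(I(T)>b),\qquad I(T)=\int_T e^{\sigma f(t)+\mu(t)}dt,
\end{equation}
and the tail of the count $N(T)$, which given $f$ is Poisson with mean $I(T)$.

Three limits have been studied. In the first, the model is fixed and $b\to\infty$. Liu \cite{Liu} found the exact asymptotics for smooth homogeneous fields. Liu and Xu \cite{LX12}, whose paper is our starting point, treated varying means and the count $N(T)$, and later described the conditional law \cite{LX14}. Finite sums are covered by \cite{AR,GT}. In the second limit, the variance tends to zero; see \cite{LLX}, and the recent large and moderate deviation principles for Volterra processes in \cite{JOPZ}. In the third, the number of summands grows. Here precise results are available for independent summands \cite{Roz} and for stationary sequences with a finite range of dependence \cite{MR}. The three limits give different answers, even at the level of the exponent. Numerical work \cite{BL} shows that methods justified by the first limit can perform poorly in practice. For the left tail, which we do not consider, see \cite{GT,KW}.

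Estimates that hold at all levels are known for Gaussian polynomials \cite{Lat} and for functions with a bounded derivative of some order \cite{AW}. They lose a constant in the exponent and do not apply to \eqref{tails}. The theory of nonlinear large deviations \cite{CD,Eld,Aug} gives the sharp constant when the rare event is produced by shifting the mean. That need not be the case here.

This paper gives one formula for $\log P(I(T)>b)$ that covers the three limits and everything between them (Theorem \ref{main}). It requires no smoothness, stationarity or decay of correlations. It shows that only three mechanisms can produce a large integral: a shift of the mean of the field, a change in the covariance of its leading modes, and a normal fluctuation of what remains. The result is on the logarithmic scale. It therefore gives the normal score of a $p$-value with vanishing relative error, but it does not give the prefactor found in \cite{LX12} for a fixed smooth field.

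The proof observes the conditioned field through Gaussian noise, an idea taken from Eldan's stochastic localization \cite{Eld}. The main new step is a comparison of the conditional law with Gaussian laws of no larger entropy. Its errors are Hilbert--Schmidt norms, which the positivity of the integrand allows us to bound by the deviation $b-EI(T)$ itself.

Section \ref{app} describes two applications. Section \ref{res} states the results, and Section \ref{proof} proves the main theorem. The lemmas are stated and proved in Section \ref{lem}.

\section{Applications}\label{app}

\subsection{Hypothesis testing}

The tests proposed in \cite{LX12} reject when the count or the aggregate over a region is large, and covariates enter through $\mu$. Theorems \ref{main} and \ref{count} give the exponent of the $p$-value for any region and any covariates. On a large region the fixed-domain formula can have the wrong exponent. Write $s$ for the standard deviation of $I(T)$. For a broad class of stationary fields, including long-range dependent ones, Corollary \ref{window} shows that the normal approximation has the correct exponent up to deviations of about $\sigma^{-1}s\log s$. The single-peak exponent takes over only beyond that point.

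\subsection{Financial applications}

If $T$ is finite, $I(T)$ is the value of a portfolio of lognormal assets. Let $D(u)$ be the largest gain in expected value over all shifts of the log-prices of Mahalanobis length $u$. By Theorem \ref{two}, for large $u$ the quantile with tail probability $e^{-u^2/2}$ exceeds the mean by an amount between
\[
\max\{us/C,\ D(u/C)\}\quad\text{and}\quad \max\{Cus,\ D(Cu)\}.
\]
The constant depends only on a bound for the volatilities. Thus the variance and a deterministic stress test together control the value-at-risk of a short position, whatever the number of assets and their correlations.

\section{Main results}\label{res}

\subsection{Problem setting}

Let $(T,dt)$ be a $\sigma$-finite measure space and let $g=(g_1,g_2,\dots)$ be independent standard normal variables. We assume the following.
\begin{itemize}
\item[C1] $\sigma f(t)=\ip{a_t}{g}$, where $t\mapsto a_t\in\ell^2$ is measurable and $|a_t|\le\sigma$.
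\item[C2] $\int_Te^{\mu(t)}dt<\infty$, and $a_t\neq0$ on a set of positive measure.
\end{itemize}
Every centered Gaussian vector, and every continuous centered Gaussian field on a separable metric space, satisfies C1 if its variances are at most one. Put $\nu(dt)=e^{\mu(t)+|a_t|^2/2}dt$. Then $I(T)=S(g)$, where
\[
S(y)=\int_T e^{\ip{a_t}{y}-|a_t|^2/2}\,\nu(dt).
\]
Its mean and variance are $m=\nu(T)$ and $s^2=\iint(e^{\ip{a_t}{a_{t'}}}-1)\,d\nu\,d\nu$.

The operator $A=\int a_t\otimes a_t\,d\nu$ has finite trace. After a rotation we may assume that it is diagonal, with entries $\lambda=\lambda_1\ge\lambda_2\ge\cdots$. The $g_i$ are then the Karhunen--Lo\`eve modes of $f$ in $L^2(\nu)$.

\subsection{Notations}

Let $\gamma$ be the standard Gaussian measure and $\Psi$ the standard normal tail function. The letters $G,G'$ denote standard Gaussian vectors, independent of everything else unless stated otherwise. We write $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix or tensor, and $\|\cdot\|_p$ for the norm of $L^p(\gamma)$. Constants $C$ depend only on $\sigma$ and, where it is present, on $\eps$.

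For a function $F$ of $g$, put $F_n=E[F\mid g_1,\dots,g_n]$. Let $s_n=\|S-S_n\|_2$. Denote expectation under the law $\mathcal N(h,K)$ by $E_{h,K}$. The mean of $S$ under this law and the relative entropy of this law are
\begin{align*}
\Phi(h,K)&=\int_T\exp\Big\{\ip{a_t}{h}+\tfrac12\ip{a_t}{(K-\Id)a_t}\Big\}\,\nu(dt),\\
H(h,K)&=\tfrac12\big(|h|^2+\tr(K-\Id)-\log\det K\big).
\end{align*}
Define
\[
D(r)=\sup_{|h|\le r}\Phi(h,\Id)-m .
\]
This function is convex and strictly increasing, and $D(0)=0$. For $b\ge m$ let
\[
x=b-m,\qquad R=D^{-1}(x),\qquad z=\min\{x/s,\ R\}.
\]
Thus $R$ is the length of the shortest shift that moves the mean to $b$, and $x=\max\{zs,D(z)\}$.

We record some elementary bounds. The $k$th Wiener chaos component of $S$ has squared norm $\iint\ip{a_t}{a_{t'}}^k d\nu\,d\nu/k!$. Hence, with $\bar a=\int a_t\,d\nu$,
\begin{equation}\label{e1}
|\bar a|\le s,\qquad \|A\|\le\sqrt2\,s,\qquad s\le|\bar a|+e^{\sigma^2/2}\|A\|,\qquad \|\nabla S\|_2\le Cs .
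\end{equation}
Using $e^y\ge1+y$, and averaging over the shifts $\pm h$, we get
\begin{equation}\label{e2}
r|\bar a|\le D(r),\qquad \int(\cosh\ip{a_t}{h}-1)\,d\nu\le D(|h|),\qquad \lambda r^2\le 2D(r).
\end{equation}
Taylor's formula then gives, for $r,u\ge1$,
\begin{equation}\label{e3}
D(r)\le r|\bar a|+\lambda r^2e^{\sigma r}\le 3r^2e^{\sigma r}D(u)/u .
\end{equation}

\begin{remark}\label{fin}
Each $S_k$ is an exponential integral with the same $\nu$, and with $a_t$ replaced by its projection $a_t^{(k)}$ on the first $k$ coordinates. As $k\to\infty$, $S_k\to S$ in $L^2$, and the corresponding values of $s$, $s_n$, $\|A\|$, $D(r)$ and $R$ converge. Since $S$ is strictly convex in $g_1$, its law has no atoms, so the tail probabilities converge too. It is therefore enough to give the proofs in finite dimension, with bounds that do not depend on the dimension.
\end{remark}

\subsection{The main theorems}

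Put $n=\lceil z^3\rceil$ and $\kappa=2+z^{1/3}$. Let $\mathcal G$ be the set of pairs $(h,K)$ with $h\in\mathbb R^n$ and $K$ an $n\times n$ matrix satisfying $0<K\le\kappa\,\Id$. Such a pair changes the law of the first $n$ modes and leaves the others alone. Define
\begin{equation}\label{J}
J(b)=\min\bigg\{\frac{R^2}{2},\ \inf_{(h,K)\in\mathcal G}\Big[H(h,K)+\frac{(b-\Phi(h,K))_+^2}{2s_n^2}\Big]\bigg\},
\end{equation}
with $0/0=0$ and $y/0=\infty$ for $y>0$. The following theorem is proved in Section \ref{proof}.

\begin{theorem}\label{main}
For every $\sigma,\eps>0$ there is a constant $C=C(\sigma,\eps)$ such that, for every model satisfying C1--2 and every $b\ge m$,
\[
\big|\log P(I(T)>b)+J(b)\big|\le\eps J(b)+C .
\]
\end{theorem}

If constant factors in the exponent may be ignored, the answer is simpler. The proof of the next theorem does not use Theorem \ref{main}.

\begin{theorem}\label{two}
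There is $C=C(\sigma)$ such that, under C1--2 and for every $b\ge m$,
\[
\exp\{-C(1+z^2)\}\le P(I(T)>b)\le C\exp\{-z^2/C\}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{Ltilt} with $K=\Id$ gives
\begin{equation}\label{shift}
P(S>b)\ge\exp\{-(R+C)^2/2\}.
\end{equation}
This is the lower bound when $z=R$. When $z=x/s$, combine Lemmas \ref{Lvar} and \ref{Ltilt}.

For the upper bound, Lemma \ref{Ltrunc}(iv) with $\eps=1/2$ gives $P(S>m+D(8u)+Cus)\le e^{-u^2/2}$ for $u\ge u_0$. Take $u=z/C'$. By convexity $D(8u)+Cus\le(8+C)x/C'$, which is at most $x$ if $C'$ is large. If $z<C'u_0$, the bound is trivial.
\end{proof}

\begin{corollary}\label{simple}
Consider any sequence of models and levels with $\sigma$ fixed and $z\to\infty$. If $\min\{\lambda z^2,\|A\|z\}=o(x)$, then
\[
-\log P(I(T)>b)\sim\tfrac12\min\{x^2/s^2,\ R^2\}.
\]
In particular, this holds if the ratio of $z^2$ to the stable rank $\|A\|^2/\lambda^2$ tends to zero or to infinity.
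\end{corollary}

\begin{proof}
We may pass to subsequences. Suppose that $\|A\|z=o(x)$. By \eqref{e1} and \eqref{e2}, $zs\le D(z)+o(x)$. So $D(z)\sim x$, and $R\sim z$ by convexity. Lemma \ref{Ltrunc}(iv) with $u=(1+\eps)^{-6}R$ gives $P(S>b)\le e^{-u^2/2}$ eventually, and \eqref{shift} is the matching bound. The case $\lambda z^2=o(x)$ is treated at the end of Section \ref{proof}. The last assertion follows from $\lambda z^2\le2x$ and $\|A\|z\le\sqrt2\,x$.
\end{proof}

\begin{remark}\label{sphere}
The stable rank is bounded in the fixed-model and small-noise limits, so Corollary \ref{simple} covers both. Its conclusion can fail when $z^2$ is comparable to the stable rank. Let $T$ be the unit sphere of $\mathbb R^d$ with its uniform probability, $f(t)=\ip tg$, $\sigma=1$ and $\mu=-1/2$. As $d\to\infty$, $S=\exp\{(|g|^2/d-1)/2+o(1)\}$ when $|g|^2=O(d)$. At $b=e^{(k-1)/2}$ with $k>1$, the true exponent is asymptotic to $d(k-1-\log k)/2=H(0,k\,\Id)$. This is strictly smaller than both $R^2/2\sim d(k-1)/2$ and $x^2/(2s^2)\sim d(b-1)^2$. Hence the covariance in \eqref{J} cannot be dropped.
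\end{remark}

\begin{corollary}\label{window}
Let $f$ be continuous and stationary on $\mathbb R^d$, with unit variance and covariance $0\le c_f(t)=o(\log^{-2}|t|)$. Let $\mu$ be bounded and $T=[0,\ell]^d$. As $\ell\to\infty$ and $x/s\to\infty$,
\[
-\log P(I(T)>m+x)\sim\min\Big\{\frac{x^2}{2s^2},\ \frac{\log^2x}{2\sigma^2}\Big\}.
\]
\end{corollary}

\begin{proof}
Put $u=\min\{x/s,\sigma^{-1}\log x\}$ and fix a small $\eta>0$. Continuity and $c_f\ge0$ give $\ell^{d/2}=O(|\bar a|)=O(s)$. The shift $h=ra_t/\sigma$ gives $D(r)\ge c_\eta(e^{(1-\eta)\sigma r}-1)$. Since $\eta$ is arbitrary, $z\le(1+o(1))u$.

If $\log x/\log\ell\to\infty$, then $D(r)\le me^{\sigma r}$ gives $z\sim u$. Also $\|A\|z=o(x)$, so Corollary \ref{simple} applies.

Otherwise we may assume $u=O(\log\ell)$, and then $c_f(t)=o(u^{-2})$ for $|t|>\ell^\eta$. Split the covariance kernel at this distance. The near part has operator norm $O(\ell^{\eta d})$ and the far part has Hilbert--Schmidt norm $o(|\bar a|/u)$. Hence $\lambda u^2=o(us)=o(x)$. For $|h|\le u$, the set $T_h=\{t:\ip{a_t}{h}>1\}$ satisfies
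\[
\nu(T_h)^2\le u^2\Big|\int_{T_h}a_t\,d\nu\Big|^2\le O(u^2\ell^{\eta d})\,\nu(T_h)+o(1)\,\nu(T_h)^2 .
\]
So $\nu(T_h)=O(u^2x^{2\eta})$. Since $e^y\le1+y+y^2$ for $y\le1$, eventually
\[
D((1-3\eta)u)\le(1-3\eta)us+\lambda u^2+O(u^2x^{1-\eta})<x .
\]
Thus $z\sim u$, and Corollary \ref{simple} applies again.
\end{proof}

\begin{theorem}\label{count}
For an integer $k\ge m$, put
\[
J_N(k)=\inf_{m\le b\le k}\big\{J(b)+k\log(k/b)-k+b\big\}.
\]
Under C1--2, $|\log P(N(T)\ge k)+J_N(k)|\le\eps J_N(k)+C(\sigma,\eps)$ for every $\eps>0$.
\end{theorem}

\begin{proof}
We have $P(N(T)\ge k)=P(\Gamma_k\le S)$, where $\Gamma_k$ is an independent gamma variable of shape $k$. Put $\alpha(b)=-\log P(S>b)$, $\beta(b)=-\log P(\Gamma_k\le b)$ and $\iota=\inf_{b>0}(\alpha+\beta)$. The variables $\alpha(S)$ and $\beta(\Gamma_k)$ are independent standard exponentials, and their sum is at least $\iota$ when $\Gamma_k\le S$. Hence
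\[
e^{-\iota}\le P(N(T)\ge k)\le(1+\iota)e^{-\iota}.
\]
For $b\le k$ write $\beta_0=k\log(k/b)-k+b$. Then $\Psi(\sqrt{2\beta_0})\le e^{-\beta(b)}\le e^{-\beta_0}$, by the Poisson limit of the inequality in \cite{ZS} and by Chernoff's bound. In particular $\beta(k)\le\log2$, while $\alpha(m)\le C$ by Theorem \ref{two}. By monotonicity, restricting the infimum to $[m,k]$ changes $\iota$ by at most $C$. Now apply Theorem \ref{main} with a smaller $\eps$.
\end{proof}

\subsection{The change of measure}\label{change}

Our lower bounds use the laws $\mathcal N(h,K)$. For the upper bounds we must show that no other law does better. Given a Borel set $B$ with $\gamma(B)>0$ and a time $\tau>0$, we generate a vector $Y$ in two steps.
\begin{enumerate}
\item Draw $Y_0$ from $\gamma(\,\cdot\mid B)$.
\item Put $Y=\rho Y_0+\sqrt{1-\rho^2}\,G'$, where $\rho=e^{-\tau}$.
\end{enumerate}
Let $P_\tau U(y)=EU(\rho y+\sqrt{1-\rho^2}\,G)$ be the Ornstein--Uhlenbeck semigroup, and let $\pi=P_\tau1_B$. Then $Y$ has density $\pi/\gamma(B)$ with respect to $\gamma$. Put
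\[
v=\nabla\log\pi,\qquad M=\nabla^2\log\pi,\qquad \Xi=\sqrt{2\log(1/\pi)} .
\]
Inside expectations and probabilities these functions are evaluated at $Y$.

Let $h^\circ(y)$ and $K^\circ(y)$ be the mean and covariance of $G$ given $\rho y+\sqrt{1-\rho^2}\,G\in B$. Then
\begin{equation}\label{post}
v=\frac{\rho\,h^\circ}{\sqrt{1-\rho^2}},\qquad M=\frac{\rho^2(K^\circ-\Id)}{1-\rho^2},\qquad H(h^\circ,K^\circ)\le\frac{\Xi^2}2 .
\end{equation}
The identities follow by differentiation. The inequality holds because the conditional law has relative entropy $\Xi^2/2$, and a Gaussian law minimizes relative entropy for given mean and covariance. From the density of $Y$ and Jensen's inequality,
\begin{equation}\label{Xi}
P(\Xi>r)\le e^{-r^2/2}/\gamma(B),\qquad E\,\Xi^2\le2\log(1/\gamma(B)).
\end{equation}
So $Y$ selects a Gaussian law that costs essentially no more than $B$.

For $\eps\in(0,1/2]$, define $\tau_0$ by $1-e^{-2\tau_0}=(1+\eps)^{-1}$ and put $\tau_1=\tau_0+2$. We only use $\tau\in[\tau_0,\tau_1]$, so that $(1-\rho^2)^{-1}\le1+\eps$ and $M\ge-\eps\,\Id$. If $F=P_{\tau_1}U$, write $U_\tau=P_{\tau_1-\tau}U$. Then
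\begin{equation}\label{transfer}
E[F(g)\mid g\in B]=EU_\tau(Y),\qquad E_{h,K}F=EU_\tau\big(\rho h+(\Id+\rho^2(K-\Id))^{1/2}G\big).
\end{equation}
Lemma \ref{Linterp} compares the two right-hand sides. To pass from conditional means to tails, we use the following observation.
\begin{equation}\label{conv}
\text{If $E[F\mid B]\le y$ whenever $\gamma(B)\ge e^{-u^2/2}$, then $P(F>y)\le e^{-u^2/2}$.}
\end{equation}
Indeed, otherwise $B=\{F>y\}$ gives a contradiction.

\section{Proof of Theorem \ref{main}}\label{proof}

We first check that $J\le Cz^2$. This is clear if $z=R$. If $z=x/s$ and $s_n\ge s/2$, take $(h,K)=(0,\Id)$ in \eqref{J}. In the remaining case $S_n$ has standard deviation at least $s/2$, and we apply Lemma \ref{Lvar} to $S_n$ with $r=2z$. Together with Theorem \ref{two}, this proves Theorem \ref{main} when $z$ is bounded.

It remains to consider an arbitrary sequence of models and levels with $\sigma$ fixed and $z\to\infty$. Put
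\[
j=\sqrt{2J(b)},\qquad u_*=\sqrt{-2\log P(S>b)} .
\]
We must show that $j\sim u_*$. By Remark \ref{fin}, with $n$ and $\kappa$ kept unchanged, we may assume that each model is finite dimensional. We only use that $n\asymp z^3$ and $\kappa\asymp z^{1/3}$. Multiplying $\nu$ by a constant, we also assume that $b=m+1$.

Part 1 treats the first $n$ modes. Part 2 shows that, given these modes, the rest has normal tails. Part 3 combines the two. Conditioning on a few Gaussian factors goes back, in this context, to Rogers and Shi \cite{RS}.

\subsection*{Preliminary calculations}

By Theorem \ref{two}, \eqref{shift} and \eqref{J}, we have $u_*\asymp z$, $u_*\le R+C$ and $j\le R$. The function $y\mapsto\Psi^{-1}(P(S>m+y))$ is concave by Lemma \ref{Lstd}(d). It is nonnegative at $y=s=o(1)$ by Cantelli's inequality, and it is asymptotic to $u_*$ at $y=1$. Therefore, for fixed $\eta\in(0,1)$,
\begin{equation}\label{ehr}
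\begin{aligned}
P(S>m+1+\eta)&\ge\exp\{-(1+\eta+o(1))^2u_*^2/2\},\\
P(S>m+1-\eta)&\le\exp\{-(1-\eta+o(1))^2u_*^2/2\}.
\end{aligned}
\end{equation}

Fix $\eps=1/k$ for an integer $k\ge2$, and put $\delta=\eps/6$. In Parts 1 and 2, $u$ is any sequence such that
\begin{equation}\label{u}
u\asymp z,\qquad(1+\eps)^4u\le R .
\end{equation}
Then $D((1+\eps)^4u)\le1$, and by \eqref{e1} and \eqref{e2},
\begin{equation}\label{orders}
s+\|A\|=O(u^{-1}),\qquad\lambda=O(u^{-2}),\qquad\lambda_{n+1}\le\|A\|/\sqrt n=O(u^{-5/2}).
\end{equation}
Take the decomposition $S=F+\Delta$ of Lemma \ref{Ltrunc}. We can fix its parameter $L$ so large that eventually
\begin{equation}\label{small}
P(|\Delta|>\delta)+P(|\Delta_n|>\delta)\le4e^{-u^2/2},\qquad 3u\|\Delta\|_2\le3u\|\nabla\Delta\|_2\le\delta .
\end{equation}
Here we used \eqref{conv}, and the fact that $E[\Delta_n\mid B]=E[\Delta\mid B]$ if $B$ depends only on the first $n$ modes. Moreover,
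\begin{equation}\label{F}
EF=m,\qquad\|\nabla F\|_2=O(u^{-1}),\qquad0\le\nabla^2F\le O(1)A .
\end{equation}

\subsection*{Part 1}

Let $\Phi^*(w)=\sup\{\Phi(h,K):(h,K)\in\mathcal G,\ H(h,K)\le w^2/2\}$. We claim that eventually
\begin{equation}\label{P1}
P\big(F_n>\Phi^*(w+3\eps u)+2\delta\big)\le e^{-w^2/2}\qquad\text{for all }0\le w\le u .
\end{equation}

We work in $\mathbb R^n$. Write $F_n=P_{\tau_1}\bar U$, where $\bar U$ is the function $U$ of Lemma \ref{Ltrunc} averaged over the remaining coordinates. Then $\bar U_\tau$ is convex, and its Hessian has operator norm $O(u^{-2})$. At each point, its third derivative has the form $\int q_t\,(a_t^{(n)})^{\otimes3}d\nu$ with $|q_t|=O(1)$. Since $|y|^3\le4(\cosh y-1)$, \eqref{e2} gives $\int|\ip{a_t}{e}|^3d\nu\le4u^{-3}|e|^3$ for every vector $e$. Hence
\begin{equation}\label{third}
\begin{aligned}
\|\nabla^3\bar U_\tau\|^2&\le O(1)\iint|\ip{a_t}{a_{t'}^{(n)}}|^3d\nu\,d\nu\le O(u^{-3})\int|a_t^{(n)}|^2d\nu\\
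&\le O(u^{-3})\sqrt n\,\|A\|=O(u^{-5/2}).
\end{aligned}
\end{equation}

Let $B\subset\mathbb R^n$ satisfy $\gamma(B)\ge e^{-w^2/2}$. Choose $\tau$ and $\tilde M$ by Lemma \ref{Ltime}, with $c=e^{-2\tau_1}(\kappa-1)\asymp u^{1/3}$. The matrix $M-\tilde M$ is positive semidefinite and has trace at most $2\|M\|^2/c$. By Lemma \ref{Linterp} with $X=\tilde M$, together with \eqref{transfer} and \eqref{third},
\begin{equation}\label{gauss}
E[F_n\mid B]\le E\,\bar U_\tau\big(v+(\Id+\tilde M)^{1/2}G\big)+O(1/c)+O(\sqrt c\,u^{-1/4}).
\end{equation}
Both errors tend to zero.

Put $h=v/\rho$. Obtain $K$ from $K^\circ$ by keeping the eigenvalues $r\le1$ and replacing each eigenvalue $r>1$ by $\min\{\kappa,\,1+(r-1)/(1-\rho^2)\}$. Then $(h,K)\in\mathcal G$. By \eqref{post} and $c\le\rho^2(\kappa-1)$, we have $\tilde M\le\rho^2(K-\Id)$. Since $\bar U_\tau$ is convex, \eqref{transfer} bounds the main term of \eqref{gauss} by $E[E_{h,K}F_n]$. The function $(y-\log(1+y))/y^2$ is decreasing, so
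\[
H(h,K)\le(1+\eps)^2H(h^\circ,K^\circ)\le(1+\eps)^2\,\Xi^2/2 .
\]

By Lemma \ref{Lstd}(c), the Wasserstein distance from $\mathcal N(h,K)$ to $\gamma$ is at most $(1+\eps)\Xi$. If $\Xi\le w+\eps u$, this is at most $w+3\eps u\le3u$. The convexity of $\Delta$ then gives $E_{h,K}\Delta\ge-3u\|\nabla\Delta\|_2\ge-\delta$, and so
\[
E_{h,K}F_n=\Phi(h,K)-E_{h,K}\Delta\le\Phi^*(w+3\eps u)+\delta .
\]
In all cases, \eqref{F} gives $E_{h,K}F_n\le m+O(\Xi/u+\Xi^2/u^2)$. Since $m\le\Phi^*$, \eqref{Xi} shows that the event $\Xi>w+\eps u$ adds only $o(1)$. Thus $E[F_n\mid B]\le\Phi^*(w+3\eps u)+\delta+o(1)$, uniformly in $w$ and $B$. Now \eqref{P1} follows from \eqref{conv}.

\subsection*{Part 2}

Let $V=F-F_n$. Write $y$ for the first $n$ coordinates and $\nabla'$ for the gradient in the others. By \eqref{F}, \eqref{orders} and the Cauchy--Schwarz inequality, $\nabla'V=\nabla'F$ is Lipschitz in all variables, with constant
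\[
\Lambda=O(\sqrt{\lambda\lambda_{n+1}})=o(u^{-2}).
\]
So $y\mapsto\|\nabla'V(y,\cdot)\|_2$ is $\Lambda$-Lipschitz. By the Poincar\'e inequality, so is $y\mapsto\|V(y,\cdot)\|_2$. Call $y$ \emph{good} if
\[
\big|\|V(y,\cdot)\|_2-\|V\|_2\big|\le(2u+1)\Lambda,\qquad\|\nabla'V(y,\cdot)\|_2\le\|\nabla F\|_2+2u\Lambda .
\]
By Lemma \ref{Lstd}(a), the other values of $y$ have measure at most $3e^{-2u^2}$.

We claim that, for any sequence $0\le r\le u$, eventually and uniformly over good $y$,
\begin{equation}\label{P2}
P(V>rs_n+\delta\mid y)\le e^{-r^2/2},\qquad P(V>rs_n-\delta\mid y)\ge e^{-r^2/2-o(u^2)} .
\end{equation}
It suffices to check this along subsequences on which $r/u\to r_0$ and $u\|V\|_2\to\alpha<\infty$. By \eqref{small}, $|s_n-\|V\|_2|\le\delta/(3u)$, and so $|rs_n-r_0\alpha|\le\delta/3+o(1)$. For every fixed real $\theta$, Lemma \ref{Llaplace} gives
\[
u^{-2}\log E\big[e^{\theta u^2V}\mid y\big]\longrightarrow\theta^2\alpha^2/2
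\]
uniformly over good $y$. If $\alpha>0$, the G\"artner--Ellis theorem \cite{DZ} gives a large deviation principle with speed $u^2$ and rate $\xi\mapsto\xi^2/(2\alpha^2)$, which implies \eqref{P2}. If $\alpha=0$, Chernoff's bound gives $u^{-2}\log P(|V|>\delta/2\mid y)\to-\infty$, which also implies \eqref{P2}.

\subsection*{Part 3}

If $j/u_*$ does not tend to one, then for some $\eps=1/k$ one of the following two cases holds along a subsequence.

\paragraph{Case 1: $(1+\eps)^5u_*\le j$.}
Take $u=(1+\eps)u_*$, which satisfies \eqref{u} because $j\le R$. Put $w_{-1}=0$, $w_i=i\eps u$ and $r_i=(u^2-w_{i-1}^2)^{1/2}$ for $0\le i\le k$. Consider the least $i$ such that
\[
F_n\le\Phi^*(w_i+3\eps u)+2\delta .
\]
By \eqref{P1}, no such index exists with probability at most $e^{-u^2/2}$, and the index equals $i$ with probability at most $e^{-w_{i-1}^2/2}$. By \eqref{P2} and \eqref{small}, outside an event of probability $O(e^{-u^2/2})$ we therefore have, for some $i$,
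\[
S=F_n+V+\Delta\le\Phi^*(w_i+3\eps u)+r_is_n+4\delta .
\]
Now $(w_i+3\eps u)^2+r_i^2\le(1+4\eps)^2u^2<j^2$. By the definition of $J$, it follows that $\Phi^*(w_i+3\eps u)+r_is_n\le m+1$. Hence
\[
P(S>m+1+4\delta)=O\big(e^{-(1+\eps)^2u_*^2/2}\big).
\]
Since $4\delta<\eps$, this contradicts \eqref{ehr}.

\paragraph{Case 2: $(1+\eps)^6j\le u_*$.}
Take $u=(1+\eps)^{-5}u_*$. It satisfies \eqref{u} eventually, because $u_*\le R+C$. Since $j\le u/(1+\eps)<R$, the second term in \eqref{J} is the smaller. So there are $(h,K)\in\mathcal G$ and $r\ge0$ such that, with $w^2=2H(h,K)$,
\[
\Phi(h,K)+rs_n\ge m+1,\qquad w^2+r^2\le j^2+1 .
\]
Apply Lemma \ref{Ltilt} to $S_n$. As $\kappa^{3/2}=o(u)$, we get $P(S_n\ge\Phi(h,K))\ge e^{-w^2/2-o(u^2)}$. This remains true if we also require $y$ to be good. By \eqref{P2},
\[
P\big(S_n\ge\Phi(h,K),\ V>rs_n-\delta\big)\ge e^{-j^2/2-o(u^2)} .
\]
The events in \eqref{small} are negligible in comparison. Since $S=S_n-\Delta_n+V+\Delta$, we conclude that
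\[
P(S>m+1-3\delta)\ge e^{-j^2/2-o(u^2)} .
\]
Since $1-3\delta>(1+\eps)^{-6}$, this contradicts \eqref{ehr}.

\subsection*{Summary}

Neither case can occur. Hence $j\sim u_*$, and Theorem \ref{main} is proved. \qed

Finally, suppose that $\lambda z^2=o(x)$, as in Corollary \ref{simple}. Run the same argument with $n=0$ in \eqref{J}, so that $\Phi=m$, $s_0=s$ and $j=z$. Part 1 is trivial because $F_0=m$. Part 2 applies because $\Lambda=O(\lambda)=o(u^{-2})$. Part 3 then gives $u_*\sim z$, which completes the proof of that corollary.

\section{Lemmas}\label{lem}

Throughout this section the dimension is finite. The first lemma collects classical results; see \cite{BGL} for (a)--(c) and \cite{Ehr} for (d).

\begin{lemma}\label{Lstd}
\begin{itemize}
\item[(a)] If $\gamma(E_0)\ge1/2$, then $\gamma\{\operatorname{dist}(\cdot,E_0)>r\}\le e^{-r^2/2}$. A $1$-Lipschitz function $F$ satisfies $P(F>EF+r)\le e^{-r^2/2}$. For every smooth $F$, $\|F-EF\|_2\le\|\nabla F\|_2$.
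\item[(b)] If $Q_k$ belongs to the $k$th Wiener chaos and $p\ge2$, then $\|\sum_kQ_k\|_p^2\le\sum_k(p-1)^k\|Q_k\|_2^2$.
\item[(c)] If a law $Q$ has density $q$ with respect to $\gamma$, its quadratic Wasserstein distance $d$ to $\gamma$ satisfies $d^2\le2E_Q\log q$. If $q$ is smooth and positive, $2E_Q\log q\le E_Q|\nabla\log q|^2$.
\item[(d)] If $F$ is convex, then $b\mapsto\Psi^{-1}(P(F>b))$ is concave.
\end{itemize}
\end{lemma}

\begin{lemma}\label{Ltilt}
Let $\kappa\ge1$, $0<K\le\kappa\,\Id$ and $H(h,K)\le w^2/2$. Then
\[
P(S\ge\Phi(h,K))\ge\exp\{-(w+C\kappa^{3/2})^2/2\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lstd}(b), $\|S-m\|_4^2\le9e^{3\sigma^2}s^2$. By H\"older's inequality, a centered variable $\xi$ satisfies $P(\xi>0)\ge(E\xi^2)^2/(4E\xi^4)$. Hence $P(S>m)\ge e^{-6\sigma^2}/324$.

Under $Q=\mathcal N(h,K)$, $S$ is again an exponential integral, with mean $\Phi(h,K)$ and with $\sigma^2$ replaced by $\sigma^2\kappa$. So $Q(S\ge\Phi(h,K))\ge2e^{-p}$, where $p=7+6\sigma^2\kappa$.

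At the point $h+K^{1/2}G$,
\[
\log\frac{dQ}{d\gamma}=H(h,K)+\ip{K^{1/2}h}{G}+\tfrac12\big(\ip{G}{(K-\Id)G}-\tr(K-\Id)\big).
\]
Its variance is $\ip h{Kh}+\frac12\|K-\Id\|^2$. This is at most $\kappa w^2$, because $(r-1)^2\le2\kappa(r-1-\log r)$ for $0<r\le\kappa$. By Lemma \ref{Lstd}(b) and Markov's inequality, $\log(dQ/d\gamma)$ exceeds $w^2/2+ep\sqrt\kappa\,w$ with $Q$-probability at most $e^{-p}$. Therefore
\[
P(S\ge\Phi(h,K))\ge\exp\{-w^2/2-ep\sqrt\kappa\,w-p\}\ge\exp\{-(w+3p\sqrt\kappa)^2/2\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lvar}
For every $r>0$ there is a pair $(h,K)$ with $K\le2\,\Id$, $H(h,K)\le Cr^2$ and $\Phi(h,K)\ge m+rs$.
\end{lemma}

\begin{proof}
If $|\bar a|\ge s/2$, take $K=\Id$ and $h=2r\bar a/|\bar a|$. Otherwise put $w=4e^{\sigma^2/2}r$, so that $w\|A\|/2\ge rs$ by \eqref{e1}. If $w\lambda\ge\|A\|$, then $D(w)\ge\lambda w^2/2\ge rs$, and a shift of length $w$ suffices. If not, take $h=0$ and $K=\Id+wA/\|A\|\le2\,\Id$. Then $H\le w^2/4$ and $\Phi-m\ge\frac12\tr((K-\Id)A)=w\|A\|/2$.
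\end{proof}

The next two lemmas use the notation of Section \ref{change}. For a fixed $B$, $\pi$ is bounded and $\Xi$ grows at most linearly. It follows that $v$ grows at most linearly and all derivatives of $\log\pi$ grow at most polynomially, locally uniformly in $\tau>0$. This justifies the differentiations and integrations by parts below.

Given $c\ge1$, choose a smooth function $\omega\le c$ with $0\le\omega'\le1$ and $\omega(r)=r$ for $r\le c/2$. Put $\tilde M=\omega(M)$.

\begin{lemma}\label{Ltime}
If $\gamma(B)\ge e^{-u^2/2}$, there is $\tau\in[\tau_0,\tau_1]$ such that
\[
E\|M\|^2+c^{-1}E\|\nabla\tilde M\|^2\le2u^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the Ornstein--Uhlenbeck generator and put $\mathcal L'=\mathcal L+2v\cdot\nabla$. Differentiating $\partial_\tau\log\pi=\mathcal L\log\pi+|v|^2$ gives
\[
\partial_\tau v=\mathcal L'v-v,\qquad\partial_\tau M=\mathcal L'M-2M+2M^2 .
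\]
For a function $\phi(\tau,y)$, integration by parts gives $\frac{d}{d\tau}E\phi=E[\partial_\tau\phi-\mathcal L'\phi]$.

Taking $\phi=|v|^2$ yields the Bakry--\'Emery identity $\frac d{d\tau}E|v|^2=-2E|v|^2-2E\|M\|^2$. By \eqref{post} and \eqref{Xi}, $E|v|^2\le u^2$ at time $\tau_0$. Hence
\begin{equation}\label{diss}
\int_{\tau_0}^{\tau_1}E\|M\|^2d\tau\le u^2/2 .
\end{equation}

Next take $\phi=\tr\Omega(M)$, where $\Omega(r)=\int_0^r\omega$. Then $0\le\phi\le\|M\|^2/2$, and
\[
\frac d{d\tau}E\phi=-E\sum_i\ip{\partial_i\tilde M}{\partial_iM}-2E\ip{\tilde M}{M}+2E\ip{\tilde M}{M^2}.
\]
In an eigenbasis of $M$, each entry of $\partial_i\tilde M$ is the corresponding entry of $\partial_iM$ times a divided difference of $\omega$ \cite[Section V.3]{Bha}. These factors lie in $[0,1]$, so $\ip{\partial_i\tilde M}{\partial_iM}\ge\|\partial_i\tilde M\|^2$. Therefore
\[
\frac d{d\tau}E\phi\le-E\|\nabla\tilde M\|^2+2c\,E\|M\|^2 .
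\]
By \eqref{diss}, $E\phi\le u^2/4$ at some time in $[\tau_0,\tau_0+1]$. Integrating from that time gives $\int_{\tau_0+1}^{\tau_1}E\|\nabla\tilde M\|^2d\tau\le u^2/4+cu^2$. Divide by $c$, add \eqref{diss}, and average over $[\tau_0+1,\tau_1]$.
\end{proof}

\begin{lemma}\label{Linterp}
Let $U$ be smooth, with $U$ and its derivatives of at most exponential growth. Let $X=0$ or $X=\tilde M$, and put
\[
Z_\theta=\theta Y+(1-\theta)v+\Sigma_\theta^{1/2}G,\qquad\Sigma_\theta=(1-\theta^2)\Id+(1-\theta)^2X .
\]
Then
\[
EU(Y)-EU(Z_0)=\int_0^1E\Big[(1-\theta)\ip{M-X}{\nabla^2U(Z_\theta)}+\frac{(1-\theta)^2}2\ip{\nabla X}{\nabla^3U(Z_\theta)}\Big]d\theta .
\]
\end{lemma}

\begin{proof}
We have $\Sigma_\theta\ge0$ because $X\ge-\eps\,\Id$. Put $\hat U(y,\Sigma)=EU(y+\Sigma^{1/2}G)$, so that $\partial_\Sigma\hat U=\frac12\nabla^2\hat U$. Evaluating the derivatives of $\hat U$ at $(\theta Y+(1-\theta)v,\Sigma_\theta)$, we obtain
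\[
\frac d{d\theta}EU(Z_\theta)=E\ip{Y-v}{\nabla\hat U}-E\ip{\theta\,\Id+(1-\theta)X}{\nabla^2\hat U}.
\]
The Lebesgue density of $Y$ has logarithmic gradient $v(y)-y$. So the first term is the expected divergence of the vector field $y\mapsto\nabla\hat U(\theta y+(1-\theta)v(y),\Sigma_\theta(y))$. This divergence equals
\[
\ip{\theta\,\Id+(1-\theta)M}{\nabla^2\hat U}+\tfrac12(1-\theta)^2\ip{\nabla X}{\nabla^3\hat U}.
\]
Subtract and integrate over $\theta$.
\end{proof}

The next lemma removes the high values of the integrand. Its error involves $D$ only at radii close to $u$. This matters because $D$ may grow exponentially.

\begin{lemma}\label{Ltrunc}
Let $\eps\in(0,1/2]$ and $\tilde a_t=e^{\tau_1}a_t$. For each $L\ge1$ there is a decomposition $S=F+\Delta$ such that the following hold for all $u\ge u_0(\sigma,\eps)$.
\begin{itemize}
\item[(i)] $F=P_{\tau_1}U$, where $U(y)$ is the sum of an affine function and $\int\chi(\ip{\tilde a_t}{y}-|\tilde a_t|^2/2)\,d\nu$. The function $\chi$ is smooth, $0\le\chi''\le Ce^L$ and $|\chi'''|\le Ce^L$.
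\item[(ii)] $\Delta$ is convex, $E\Delta=0$ and $\|\Delta\|_2\le\|\nabla\Delta\|_2\le Ce^{-\eps L}\|A\|$.
\item[(iii)] If $\gamma(B)\ge e^{-u^2/2}$, then $|E[\Delta\mid B]|\le Ce^{-\eps L}\big(u\|A\|+D((1+\eps)^4u)\big)$.
\item[(iv)] $P\big(S>m+D((1+\eps)^5u)+Cu\|A\|\big)\le e^{-u^2/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define $\chi$ by $\chi''(y)=e^y\zeta(y-L)$ and $\chi(y)=e^y$ for $y\le L$. Put $\varphi(y)=e^y-\chi(y)$, so that
\begin{equation}\label{phi}
0\le\varphi''(y)\le e^{-\eps L}e^{(1+\eps)y}\,1_{\{y>1\}} .
\end{equation}
Let $W(y)$ be $\int\varphi(\ip{\tilde a_t}{y}-|\tilde a_t|^2/2)\,d\nu$ minus an affine function, chosen so that $\Delta=P_{\tau_1}W$ satisfies $E\Delta=0$ and $E\nabla\Delta=0$. The operator $P_{\tau_1}$ maps $e^{\ip{\tilde a_t}{y}-|\tilde a_t|^2/2}$ to $e^{\ip{a_t}{y}-|a_t|^2/2}$. Hence $F=S-\Delta$ satisfies (i).

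For a weight $q_t\ge0$, write
\[
[q]=\Big\|\int q_t\,a_t\otimes a_t\,d\nu\Big\|=\Big(\iint q_tq_{t'}\ip{a_t}{a_{t'}}^2d\nu\,d\nu\Big)^{1/2}.
\]
This quantity is subadditive and increasing in $q$, and
\begin{equation}\label{wt}
E\,[e^{\beta\ip aG}]^2\le e^{2\beta^2\sigma^2}\|A\|^2 .
\end{equation}
By \eqref{phi} and \eqref{wt}, $E\|\nabla^2\Delta\|^2\le Ce^{-2\eps L}\|A\|^2$. Two applications of the Poincar\'e inequality give (ii).

Now let $\gamma(B)\ge e^{-u^2/2}$ and put $u'=(1+\eps)^4u$. Choose $\tau$ by Lemma \ref{Ltime} with $c=1$. Put $h=v/\rho$, and define $Z_\theta$ with $X=0$. The main step is the bound
\begin{equation}\label{hess}
\big(E\|\nabla^2W_\tau(Z_\theta)\|^2\big)^{1/2}\le Ce^{-\eps L}\big(\|A\|+D(u')/u\big).
\end{equation}

\emph{Step 1: a typical point plus a shift.}
Expand $Y$, $Z_\theta$ and $P_{\tau_1-\tau}$, and collect the Gaussian noise terms. By Jensen's inequality and \eqref{phi}, the left side of \eqref{hess} is at most
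\[
Ce^{-\eps L}\big(E\,[e^{(1+\eps)y}1_{\{y>1\}}]^2\big)^{1/2},\qquad y_t=\ip{a_t}{\theta Y_0+(1-\theta)h+\beta G''}.
\]
Here $\beta^2=e^{2\tau_1}-\theta^2$, and $G''$ is standard Gaussian but need not be independent of $h$.

Put $p=(1+\eps)^2/\eps$. By \eqref{wt}, the closed convex set $E_0=\{y_0:[1+e^{2p\ip a{y_0}}]\le C\|A\|\}$ has measure at least $1/2$ if $C$ is large. Let $y_0$ be the point of $E_0$ nearest to $Y_0$. Write
\[
y_t=\xi_t+\ip{a_t}{h'},\qquad\xi_t=\ip{a_t}{\theta y_0+\beta G''},\qquad h'=\theta(Y_0-y_0)+(1-\theta)h .
\]
Since $e^{p\xi_t}\le1+e^{2p\ip{a_t}{y_0}}+e^{2p\beta\ip{a_t}{G''}}$, we have $E\,[e^{p\xi}]^2\le C\|A\|^2$.

Let $\Theta=\max\{|Y_0-y_0|,|h|\}$, so that $|h'|\le\Theta$. By \eqref{post}, $|h|^2\le(1+\eps)\Xi^2$. Lemma \ref{Lstd}(a) and \eqref{Xi} therefore give $P(\Theta>r)\le2\exp\{(u^2-r^2/(1+\eps))/2\}$. Consequently, for each fixed $C'$,
\begin{equation}\label{far}
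E\big[e^{C'\Theta};\ \Theta>(1+\eps)u\big]\to0\qquad\text{as }u\to\infty,
\end{equation}
at a rate that depends only on $C'$ and $\eps$.

\emph{Step 2: the contribution of the shift.}
Put $\eta_t=(1+\eps)^2\ip{a_t}{h'}$. Either $\ip{a_t}{h'}\ge y_t/(1+\eps)$ or $\xi_t>\eps y_t/(1+\eps)$. Hence
\[
e^{(1+\eps)y_t}1_{\{y_t>1\}}\le e^{p\xi_t}+e^{\eta_t}1_{\{\eta_t>1\}} .
\]
Let $r=(1+\eps)^2\max\{\Theta,(1+\eps)u\}$ and $A'=\int_{\{\eta>1\}}e^{\eta_t}a_t\otimes a_t\,d\nu$. For $y\ge1$ we have $e^y\le6(\cosh y-1)$. So \eqref{e2} gives $\tr A'\le6\sigma^2D(r)$. For a vector $d$ of length $\eps r$, it also gives
\[
\ip d{A'd}\le\int_{\{\eta>1\}}e^{\eta_t+|\ip{a_t}{d}|}\,d\nu\le12\,D((1+\eps)r).
\]
The squared Hilbert--Schmidt norm of $A'$ is at most its trace times its operator norm. Thus
\[
\|A'\|\le9\sigma D((1+\eps)r)/(\eps r).
\]
If $\Theta\le(1+\eps)u$, then $(1+\eps)r=u'$. On the complementary event we use \eqref{e3} and \eqref{far}. This gives $E\|A'\|^2\le CD(u')^2/u^2$, and \eqref{hess} follows.

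\emph{Step 3: proof of (iii).}
By \eqref{transfer}, Lemmas \ref{Ltime} and \ref{Linterp}, and \eqref{hess},
\[
E[\Delta\mid B]\le E[E_{h,\Id}\Delta]+Ce^{-\eps L}\big(u\|A\|+D(u')\big).
\]
The function $h\mapsto E_{h,\Id}\Delta$ and its gradient vanish at the origin. By \eqref{phi}, its Hessian is at most $Ce^{-\eps L}\int e^{(1+\eps)\ip{a_t}{h}}a_t\otimes a_t\,d\nu$. Integrate twice, and use $e^y-1-y\le2(\cosh y-1)$ and \eqref{e2}. This gives
\[
E_{h,\Id}\Delta\le Ce^{-\eps L}D((1+\eps)|h|).
\]
By \eqref{e3} and \eqref{far}, $ED((1+\eps)|h|)\le(1+o(1))D(u')$. This proves the upper bound in (iii). For the lower bound, convexity and Lemma \ref{Lstd}(c) give $E[\Delta\mid B]\ge-u\|\nabla\Delta\|_2$.

\emph{Step 4: proof of (iv).}
Apply Lemma \ref{Linterp} to $U_\tau+W_\tau$. By (i), $\|\nabla^2U_\tau\|\le Ce^L\|A\|$ everywhere. Also $E_{h,\Id}S\le m+D(|h|)$. Hence
\[
E[S\mid B]\le m+\big(1+o(1)+Ce^{-\eps L}\big)D(u')+Ce^Lu\|A\| .
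\]
Choose $L$ and $u_0$, depending only on $\sigma$ and $\eps$, so that the factor in front of $D(u')$ is at most $1+\eps$. By convexity, $(1+\eps)D(u')\le D((1+\eps)^5u)$. Now apply \eqref{conv}.
\end{proof}

The last lemma uses the Gaussian covariance identity in the manner of \cite{NV}.

\begin{lemma}\label{Llaplace}
Let $V$ be smooth with $EV=0$, and let $\nabla V$ be $\Lambda$-Lipschitz. If $|\theta|\Lambda\le1/2$, then
\[
\Big|\log Ee^{\theta V}-\tfrac12\theta^2\|V\|_2^2\Big|\le2|\theta|^3\Lambda\|\nabla V\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $\Gamma=\|\nabla V\|_2$. Let $Q$ be the law with density proportional to $e^{\theta V}$, and let $d$ be its Wasserstein distance to $\gamma$. By Lemma \ref{Lstd}(c),
\[
d\le|\theta|(E_Q|\nabla V|^2)^{1/2}\le|\theta|(\Gamma+\Lambda d),
\]
so $d\le2|\theta|\Gamma$.

The vector field $W=\int_0^\infty e^{-\tau}P_\tau\nabla V\,d\tau$ is $\Lambda$-Lipschitz and satisfies $\|W\|_2\le\Gamma$. The covariance identity states that $E[V\phi]=E\ip W{\nabla\phi}$. Taking $\phi=V$ and $\phi=e^{\theta V}$ gives
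\[
\|V\|_2^2=E\ip W{\nabla V},\qquad\frac d{d\theta}\log Ee^{\theta V}=\theta E_Q\ip W{\nabla V}.
\]
Under an optimal coupling, the two expectations of $\ip W{\nabla V}$ differ by at most $2\Gamma\Lambda d+\Lambda^2d^2\le6|\theta|\Lambda\Gamma^2$. Integrating in $\theta$ completes the proof.
\end{proof}

\end{document}
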